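\documentclass[prd]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\re}{\mathop{\mathrm{Re}}}

\title{A superenergy criterion for nonlinear stability of vacuum
solutions with a positive cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an explicit upper bound on the canonical superenergy
density forces a spatially compact, initially non-contracting vacuum
solution with $\Lambda>0$ to be future complete, asymptotically de
Sitter and nonlinearly stable. Conversely, every asymptotically de
Sitter solution obeys the bound at late times. We assume no symmetry,
and no bound on the magnetic Weyl tensor or on derivatives of the
curvature.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a rigorous stability criterion in terms of the
canonical superenergy density $\epsilon_s$. Take a vacuum solution with
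$\Lambda>0$, and release freely falling observers orthogonally from a
compact Cauchy surface which contracts in no direction. We show that if
their measurements satisfy
\[
\sup\epsilon_s<-\tfrac49\,\alpha\Lambda^2,\qquad \alpha=\frac1{16\pi},
\]
for as long as their congruence is regular, then it is regular forever.
The solution then tends to de Sitter geometry and is nonlinearly stable
to the future.

The idea of reading stability from $\epsilon_s$ is due to Garecki
\cite{G1}. He asserted that stable solutions have $\epsilon_s\ge0$ and
unstable ones have $\epsilon_s<0$, and he conjectured the converse.
Later he withdrew the conjecture and kept the necessary condition
\cite{G2}. For stability in the sense of the Cauchy problem both
assertions fail, as the de Sitter and Nariai solutions show. With
$\Lambda>0$ the valid inequality points in the opposite direction.

The earlier theorems on de Sitter asymptotics that we know of need
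symmetry, smallness, or an assumption on the late-time geometry.
Symmetry is used in \cite{Wald,AR,CHSV}. Wald's argument also works
without it if one assumes global Gaussian coordinates with non-positive
spatial scalar curvature \cite{Rendall}. The theorems in
\cite{Fr,Ring,FS,HV} concern sufficiently small perturbations of
solutions whose asymptotics is known. Mondal \cite{Mondal} allows large
top-order norms, but needs a small shear. Our hypothesis is instead a
pointwise inequality for one scalar, and it allows tidal fields
comparable with $\Lambda$. The closest result of this form is
Ambrozio's pinching theorem \cite{Amb}, which has a sharp constant but
covers only static solutions.

Our method is that of Bel--Robinson energies \cite{CK,AM}. The
lowest-order inequality below is of the type studied by Burtscher, Grant
and LeFloch \cite{BGL}. Schlue \cite{Schlue} used such energies to prove
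decay of the Weyl tensor, under assumptions on a foliation modelled on
Schwarzschild--de Sitter spacetime. Our main task is to make all higher
energies decay under the same condition as the lowest one, with no
control on derivatives of the second fundamental form.

Section II evaluates $\epsilon_s$ and collects the equations for the
observers. Section III contains examples, the Proposition and its proof.
Section IV concludes, and the Appendix holds two calculations.

We put $G=c=1$ and follow the Landau--Lifshitz conventions, with
$\Lambda>0$ for de Sitter spacetime. The indices $i,j,k$ refer to a
spatial orthonormal frame $e_i$ and are summed when repeated. All data
are smooth, and all Cauchy surfaces are smooth and spacelike.

\section{The canonical superenergy density}

Let $v$ be the four-velocity of an observer. Norms are taken with the
positive-definite metric $h^{ab}=2v^av^b-g^{ab}$. The matter part of
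$\epsilon_s$ is $v^av^bh^{lm}\nabla_l\nabla_mT_{ab}$, which vanishes for
a cosmological term. The gravitational part is
$v^av^bh^{lm}W_{ablm}$, where, after collecting the terms given in
\cite{G1},
\begin{align}
W_{ablm}=\frac{2\alpha}{9}\Bigl[&\,2R_b{}^{cd}{}_{(l|}
 \bigl(R_{acd|m)}+R_{adc|m)}\bigr)
 -g_{ab}R^{cde}{}_{l}\bigl(R_{cdem}+R_{cedm}\bigr)\nonumber\\
&+2g_{ab}R_{lc}R^c{}_m-3R_{a(l}R_{m)b}+2R_{b(a|c|l)}R^c{}_m\Bigr].
\label{W}
\end{align}
Let $E$ and $B$ be the electric and magnetic parts of the Weyl tensor
$C$. In the Appendix we check that in vacuum with a cosmological constant
\begin{equation}
\epsilon_s=\frac{16\alpha}{9}|E|^2-\frac{20\alpha}{27}\Lambda^2 .
\label{eps}
\end{equation}
Thus $\epsilon_s$ does not involve $B$, and our bound is equivalent to
$\sup|E|^2<\Lambda^2/6$.

Let $(M,g)$ be a maximal globally hyperbolic vacuum solution with
$\Lambda>0$ and a compact Cauchy surface $\Sigma$. Let $T\in(0,\infty]$
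be the largest number for which the future normal exponential map embeds
$[0,T)\times\Sigma$ in $M$. We call the image the {\it Gaussian region}
of $\Sigma$. In it
\[
g=dt^2-\gamma_t,\qquad v=\partial_t ,
\]
and the slices $\Sigma_t$ are Cauchy surfaces. We always evaluate
$\epsilon_s$ for this $v$. Let $K=\nabla v$ be the second fundamental
form, $\theta$ its trace and $\sigma$ its trace-free part. Let
$\mathcal R$ be the scalar curvature of $\gamma_t$.

In calculations we scale to $\Lambda=3$ and denote $\nabla_0=\nabla_v$ by
a dot. The Riccati and Gauss equations are
\begin{equation}
\dot K+K^2=1-E,\qquad \mathrm{Ric}(\gamma_t)=2+E-\theta K+K^2 .
\label{RG}
\end{equation}
Define
\[
H=\theta/3,\qquad s=|\sigma|/\sqrt6,\qquad u=H-2s .
\]
A real trace-free symmetric $3\times3$ matrix $A$ has eigenvalues of
modulus at most $\sqrt{2/3}\,|A|$. The trace-free part of $A^2$ has norm
$|A|^2/\sqrt6$, since $\tr A^4=|A|^4/2$. Hence $K\ge u$, and (\ref{RG})
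gives
\begin{equation}
\dot H=1-H^2-2s^2,\qquad \dot s\le-2Hs+s^2+\frac{|E|}{\sqrt6},\qquad
H^2-s^2=1-\frac{\mathcal R}{6}.
\label{Hs}
\end{equation}
Differential inequalities for Lipschitz functions are meant almost
everywhere. The first two relations combine into
\begin{equation}
\dot u\ge1-\sqrt{2/3}\,|E|-u^2 .
\label{u}
\end{equation}
The first one also gives $H\le\max(1,\max_\Sigma H)$ and $H\le\coth t$.

We use the following terms.
\begin{enumerate}
\item The solution is {\it asymptotically de Sitter} if some Cauchy
surface has $T=\infty$ and, for some $\delta>0$ and all $m\ge0$,
\[
\bigl|K-\sqrt{\Lambda/3}\bigr|+|\nabla^mC|\le c_me^{-\delta t}.
\]
Then $e^{-2t\sqrt{\Lambda/3}}\gamma_t$ converges uniformly to a
continuous Riemannian metric.
\item Such a solution is {\it stable} if, for some such surface and
every $\eta>0$, the following holds. All vacuum data sufficiently close
to its data in $C^\infty$ have asymptotically de Sitter developments,
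with Gaussian metrics satisfying
$e^{-\eta}\gamma_t\le\gamma'_t\le e^{\eta}\gamma_t$ for all $t\ge0$.
By Cauchy stability \cite{HE}, the perturbation may equally be made on
any earlier Cauchy surface.
\end{enumerate}

\section{Stability and the canonical superenergy density}

Three solutions, written with $\Lambda=3$, show what form a criterion
can take.
\begin{center}Examples\end{center}
\begin{enumerate}
\item De Sitter spacetime has
$\epsilon_s=-\frac{20}{27}\alpha\Lambda^2<0$. It is nonlinearly stable
\cite{Fr}.
\item The Nariai solution
$\gamma_t=\frac13\cosh^2(\sqrt3\,t)\,dx^2+\frac13d\Omega^2$ on
$S^1\times S^2$ has $E=\mathrm{diag}(-2,1,1)$ and
$\epsilon_s=\frac49\alpha\Lambda^2>0$. Arbitrarily small perturbations
make it collapse (see \cite{GP} and the Appendix).
\item The tori $\gamma_t=e^{\pm2t}d\mathbf x^2$ have the same
$\epsilon_s$. For the contracting one, any flat homogeneous perturbation
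with $s\ne0$ has $H<-1$ and $\dot H=3-3H^2$, so $H$ diverges in finite
time. Some condition on the expansion is therefore needed.
\end{enumerate}

{\bf Proposition.} {\it Let $(M,g)$ be a maximal globally hyperbolic
vacuum solution with $\Lambda>0$ and compact Cauchy surfaces. The
following conditions are equivalent. Each supremum is taken over the
Gaussian region of the surface in question, and $T=\infty$ is not
assumed in (i)--(iii).
\begin{enumerate}
\item[(i)] There is a Cauchy surface on which $K\ge0$ and for which
$\sup\epsilon_s<-\frac49\alpha\Lambda^2$.
\item[(ii)] There is a Cauchy surface on which $\theta>0$ and for which
$\sup\epsilon_s<\infty$ and $|\sigma|^2\le q\,\theta^2$ in the Gaussian
region, with a constant $q<1/6$.
\item[(iii)] There is a Cauchy surface on which $\theta>0$ and for which
$\sup\epsilon_s<\infty$ and $\sup\mathcal R<\Lambda/2$.
\item[(iv)] The solution is asymptotically de Sitter.
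\end{enumerate}
If they hold, the solution is future causally geodesically complete and
stable.}

The analytic content lies in the following statement.

{\bf Lemma.} {\it Let $0<T'\le T$, and let $|K|,|E|\le L$ on
$[0,T')\times\Sigma$.
\begin{enumerate}
\item[(a)] If $T'$ is finite, then $T'<T$.
\item[(b)] If $u\ge\kappa>0$ on $[0,T')\times\Sigma$, then
$|\nabla^mC|\le c_me^{-3\kappa t/2}$ there, for every $m$. The constant
$c_m$ depends only on $m$, $L$, $\kappa$, a lower bound for the
injectivity radius of $\gamma_0$, and upper bounds for the
$L^2(\Sigma_0)$ norms of finitely many $\nabla^nC$.
\end{enumerate}}

Part (a) is a Gaussian relative of the breakdown criteria for constant
mean curvature foliations \cite{And,KR,Wang}. Part (b) is the main
estimate.

{\bf Proof of the Proposition.} $\star$

{\it (i) implies (ii).} By (\ref{eps}),
$b=(1-\sqrt{2/3}\,\sup|E|)^{1/2}$ lies in $(0,1]$, and $1-E\ge b^2$. The
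least eigenvalue $\lambda$ of $K$ obeys $\dot\lambda\ge b^2-\lambda^2$,
so $K\ge0$ persists. Since $H$ is bounded above, $K$ is bounded, and (a)
gives $T=\infty$.

Along each normal geodesic let $\tilde K$ solve the Riccati equation in
(\ref{RG}) with $\tilde K(0)=1$. Inequality (\ref{u}) and the upper bound
on $H$ used only that equation. So $\tilde K$ exists for all $t\ge0$, and
$\tilde K\ge u(\tilde K)\ge b$. The difference $\Delta=K-\tilde K$
satisfies $\dot\Delta=-K\Delta-\Delta\tilde K$, whence
$|\Delta|\le e^{-bt}|\Delta(0)|$. Therefore $u\ge b/2$ after some time
$t_1$. From then on $2s/H=1-u/H$ stays below a constant less than $1$.
This is (ii) for $\Sigma_{t_1}$.

{\it (iii) implies (ii).} By (\ref{Hs}), $H^2-s^2\ge\beta$ for a constant
$\beta>3/4$. So $H$ stays positive and $s<H$. Again $K$ is bounded and
$T=\infty$. Moreover $s^2/H^2\le1-\beta\tanh^2t$, and the right side tends
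to a limit less than $1/4$. This gives (ii) on a late slice.

{\it (ii) implies (iv).} Here $2s\le\sqrt{6q}\,|H|$, so
$\dot H\ge1-\frac32H^2$. Thus $H$ lies between two positive constants, $K$
is bounded, and $u\ge(1-\sqrt{6q})H\ge\kappa>0$. The Lemma gives
$T=\infty$ and the decay of all $\nabla^mC$. As $K\ge0$, equation
(\ref{RG}) gives $\partial_t|K-1|\le-|K-1|+|E|$. Hence
\begin{equation}
|K-1|+|E|\le c\,e^{-\delta t},\qquad \delta=\min(\kappa,1/2).
\label{decay}
\end{equation}

{\it (iv) implies (i) and (iii).} We have $K\to1$, $E\to0$ and
$\mathcal R\to0$ uniformly, so any late slice will do.

{\it Completeness.} Take a slice so late that $u\ge3/4$ and $|E|\le1/4$
from then on, and put $t=0$ there. Every point in its future is reached
by a maximizing normal geodesic, and so lies in its Gaussian region. A
future inextendible causal geodesic enters this region, and $t\to\infty$
along it. Let $\mu$ be an affine parameter and $\xi$ the spatial part of
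the tangent. Then $d^2t/d\mu^2=-\gamma_t(K\xi,\xi)\le0$, so
$\mu\to\infty$.

{\it Stability.} Consider data close to those on this slice, with
$u'>1/2$ and $|E'|<1/2$. Let $[0,T')$ be the largest interval in their
Gaussian region on which $|E'|<1$. On it $u'\ge2/5$ by (\ref{u}), so $K'$
is bounded. By (b), estimate (\ref{decay}) holds on $[0,T')$, with one
constant $c$ for a whole neighbourhood of data.

Choose $t_*$ with $ce^{-\delta t_*}\le1/2$. By Cauchy stability, in a
smaller neighbourhood $T'>t_*$ and $|E'|\le1/2$ on $[0,t_*]$. Then
$|E'|\le1/2$ on all of $[0,T')$. By (a) and maximality, $T'=\infty$, and
the perturbed solution is asymptotically de Sitter.

Finally, for a fixed vector $\xi$, the logarithms of
$e^{-2t}\gamma_t(\xi,\xi)$ and $e^{-2t}\gamma'_t(\xi,\xi)$ each vary by at
most $2ce^{-\delta t_*}/\delta$ after $t_*$. Enlarge $t_*$ until this is
below $\eta/3$. Then shrink the neighbourhood until the two logarithms
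differ by less than $\eta/3$ on $[0,t_*]$. $\star$

{\bf Proof of the Lemma.} $\star$ Integrals and norms $\|\cdot\|_p$ are
over $\Sigma_t$. Constants, including those implied by $\lesssim$ and
$O(\cdot)$, are independent of $t$. In case (b) they depend only on the
listed quantities. Passing to a double cover, we may assume that
$\Sigma$ is oriented.

Let $\psi_{ABCD}$ be the Weyl spinor \cite{PR}. We identify it with the
trace-free symmetric matrix $Q=E+iB$, normalized so that $|\psi|=|Q|$.
With $\nabla$ the spacetime derivative, put
\[
X_m=\int|\nabla^m\psi|^2,\qquad Y_m=X_0+\dots+X_m,\qquad
P_m=|\nabla^m\psi|+\sum_{a+b=m}|\nabla^a\psi||\nabla^b\psi|,
\]
and $P_m=0$ for $m<0$. Then $X_0$ is the Bel--Robinson energy, and the
$X_m$ are higher superenergies of the kind defined in \cite{Sen}.

{\it Step 1. Sobolev inequalities.} We claim that, for functions on
$\Sigma_t$,
\begin{equation}
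\|f\|_4+\|f\|_6\lesssim\|f\|_2+\|df\|_2,\qquad
\|f\|_\infty\lesssim\|f\|_6+\|df\|_6 .
\label{sob}
\end{equation}
In case (a) this holds because the metrics $\gamma_t$ are uniformly
equivalent.

In case (b), equation (\ref{RG}) bounds the sectional curvatures of
$\gamma_t$ in modulus by a constant $\rho^2$. It suffices to show that the
injectivity radius stays at least
$r=\min(\mathrm{inj}\,\gamma_0,1/(4\rho))$, since (\ref{sob}) then
follows from a cover by normal charts with bounded overlap.

Suppose the bound holds at $t_0$, and let $0\le t-t_0\le(\ln2)/L$. Since
$0\le K\le L$, we have $\gamma_{t_0}\le\gamma_t\le4\gamma_{t_0}$. If
$\mathrm{inj}\,\gamma_t<r$, Klingenberg's lemma \cite{CE} gives a closed
$\gamma_t$-geodesic of length less than $2r$. It lies in the
$\gamma_{t_0}$-ball of radius $r$ about one of its points $x$. Contract it
radially in that ball. By Rauch's comparison theorem the resulting loops
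have $\gamma_{t_0}$-length less than $4r$, and so $\gamma_t$-length less
than $8r<\pi/\rho$. The homotopy therefore lifts through the exponential
map of $\gamma_t$ at $x$. The lift of the geodesic is then both a closed
loop and a straight segment, which is absurd. Iterating in $t_0$ proves
the claim.

{\it Step 2. A family of balance laws.} On one-index spinors set
\[
\langle\chi,\phi\rangle=\sqrt2\,v^{AA'}\bar\chi_{A'}\phi_A,\qquad
\langle\chi,\tau_i\phi\rangle=\sqrt2\,e_i^{AA'}\bar\chi_{A'}\phi_A ,
\]
and likewise for primed spinors. The $\tau_i$ are Hermitian, and
$\tau_i\tau_j+\tau_j\tau_i=2\delta_{ij}$. For a spinor $U$ with $N$ lower
indices, let $\tau_i^p$ act on the $p$-th index, and put
$\Gamma_i=\sum_p\tau_i^p$.

Since $\nabla_0v=0$ and $\nabla_iv=K_{ij}e_j$, the derivatives $\nabla_0$
and
\[
D_i=\nabla_i+\tfrac12K_{ij}\Gamma_j
\]
preserve the Hermitian product. The connection $D$ is the intrinsic one
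of $\Sigma_t$, and the $\tau^p$ are parallel for it. In particular
$\bigl|d|U|\bigr|\lesssim|\nabla U|+|U|$, so (\ref{sob}) gives
\begin{equation}
\|\nabla^m\psi\|_4^2+\|\nabla^m\psi\|_6^2\lesssim Y_{m+1},\qquad
\|\nabla^m\psi\|_\infty^2\lesssim Y_{m+2}.
\label{sob2}
\end{equation}

Put $\mathcal D_pU=(\nabla_0-\tau^p_i\nabla_i)U$. Up to the identification
of primed and unprimed indices by $v$, this is the contraction of
$\nabla^{AA'}$ with the $p$-th index of $U$. Take real constants $w_p$ of
either sign with $\sum w_p=1$, and set $A_i=\sum w_p\tau_i^p$ and
$F=\sum w_p\mathcal D_pU$. Then
\[
\nabla_0U=A_iD_iU-\tfrac12K_{ij}A_i\Gamma_jU+F .
\]
The term $2\re\langle U,A_iD_iU\rangle$ is a divergence. Hence
\begin{equation}
\frac{d}{dt}\int|U|^2=\int\Bigl(\theta|U|^2
-K_{ij}\re\langle A_iU,\Gamma_jU\rangle+2\re\langle U,F\rangle\Bigr).
\label{bal}
\end{equation}
No derivative of $K$ occurs here.

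We apply this to $U=\nabla^m\psi$, for which $N=4+2m$. The Bianchi
identity says that $\nabla\psi$ is symmetric in its five unprimed indices.
By the Ricci identity, reordering the derivatives changes $\nabla^m\psi$
by $O(P_{m-2})$. Any derivative can thus be moved next to $\psi$, so
$\nabla^m\psi$ is symmetric in all its unprimed indices up to
$O(P_{m-2})$. Exchanging two derivatives exchanges both kinds of index, so
the same holds for the primed indices. Applying this to $\nabla^{m+1}\psi$
gives
\begin{equation}
\mathcal D_p\nabla^m\psi=O(P_{m-1})\quad\text{for every }p .
\label{dirac}
\end{equation}

{\it Step 3. Order zero.} Let $1,2$ label two of the indices $ABCD$, and
put $\mathcal K[U]=K_{ij}\langle U,\tau_i^1\tau_j^2U\rangle$. Regard a
symmetric pair of indices as a complex spatial vector. For fixed $i$,
$\tau_i^1\tau_i^2$ is minus the rotation by $\pi$ about $e_i$. So
$K_{ij}\tau_i^1\tau_j^2$ acts as $\theta-2K$. A symmetric four-index spinor
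$\chi$, with matrix $M_1+iM_2$, therefore satisfies
\begin{equation}
\mathcal K[\chi]=H|\chi|^2-2\tr\sigma(M_1^2+M_2^2)\ge u|\chi|^2 .
\label{pos}
\end{equation}
For $U=\psi$ and $w_p=1/4$ we have $F=0$, and (\ref{bal}) reads
$\dot X_0=-3\int\mathcal K[\psi]$. So $X_0$ is bounded in case (a), and
$X_0\le X_0(0)e^{-3\kappa t}$ in case (b).

{\it Step 4. Order one.} For $U=\nabla\psi$, give the weight $1/4$ to each
of the five unprimed indices and the weight $-1/4$ to the primed one. Let
$S_i$ be the sum of the five unprimed $\tau_i^p$, and let $\tau_i'$ be the
remaining one. Then $A_i=(S_i-\tau_i')/4$ and $\Gamma_i=S_i+\tau'_i$. The
mixed terms cancel because $K$ is symmetric:
\[
K_{ij}\langle U,A_i\Gamma_jU\rangle
=\tfrac14K_{ij}\langle U,(S_iS_j-\tau_i'\tau_j')U\rangle
=\theta|U|^2+5\mathcal K[U].
\]
Thus
\begin{equation}
\dot X_1=-5\int\mathcal K[\nabla\psi]+2\re\int\langle\nabla\psi,F\rangle .
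\label{one}
\end{equation}
Applying (\ref{pos}) to each of the four frame components of $\nabla\psi$
gives $\mathcal K[\nabla\psi]\ge u|\nabla\psi|^2$.

By Step 2, $F$ is built from the commutator of two derivatives acting on
$\psi$. The trace-free Ricci tensor vanishes, so $F$ is the sum of a term
linear in $\psi$ and a term quadratic in $\psi$, with no $\bar\psi$
(\cite{PR}, Sec.~4.9). Both have constant coefficients and are covariant
under the rotations which fix $v$.

Under these rotations $\nabla\psi$ splits into spins $3$ and $2$, and its
spin $2$ part is represented by $\dot Q$. The symmetric square of $\psi$
splits into spins $4$, $2$ and $0$. By Schur's lemma, the cubic part of
$\langle\nabla\psi,F\rangle$ is a universal multiple of
$\tr(\overline{\dot Q}\,Q^2)$. Since $E$ is bounded,
\begin{align*}
\tr\bigl(\overline{\dot Q}\,Q^2\bigr)
&=-\tr(\dot EB^2)+i\tr(\dot BB^2)+O(|Q||\dot Q|)\\
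&=\partial_t\Bigl(-\tr(EB^2)+\tfrac i3\tr B^3\Bigr)+O(|Q||\dot Q|).
\end{align*}
So $2\re\langle\nabla\psi,F\rangle=\partial_t\Phi+O(|\psi||\nabla\psi|)$,
where $\Phi$ is real and $|\Phi|\lesssim|\psi|^3$.

As in the method of normal forms \cite{Sh}, we absorb the cubic term into
the energy and put $Z=X_1-\int\Phi$. By (\ref{one}),
\[
\dot Z=-5\int\mathcal K[\nabla\psi]
+O\Bigl(\int\bigl(|\psi|^3+|\psi||\nabla\psi|\bigr)\Bigr).
\]
H\"older's inequality and (\ref{sob2}) give
$\int|\psi|^3\lesssim(X_0Y_1)^{3/4}$. As $X_0$ is bounded, Young's
inequality bounds both this error term and $|Z-X_1|$ by
$\eta X_1+c_\eta X_0$, for any $\eta>0$. Hence $\dot Z\le cZ+c'$ in case
(a), and $\dot Z\le-4\kappa Z+cX_0$ in case (b). We conclude that
\begin{equation}
Y_1\lesssim1\ \text{ in case (a)},\qquad
Y_1\lesssim e^{-3\kappa t}\ \text{ in case (b)}.
\label{Y1}
\end{equation}

{\it Step 5. Interpolation.} We claim that, for $n\ge1$,
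\begin{equation}
\|P_{n-1}\|_2^2\lesssim Y_{n-1}+Y_1Y_n,\qquad
Y_n^2\lesssim Y_{n-1}Y_{n+1}.
\label{int}
\end{equation}
Assume both for all smaller $n$. The second inequality, iterated, gives
$Y_{a+1}Y_{b+1}\lesssim Y_1Y_n$ whenever $a+b=n-1$. With the $L^4$ bound in
(\ref{sob2}), this proves the first inequality for $n$.

Next let $V=\nabla^{n-1}\psi$. Replacing one $\nabla_i$ by $D_i$ and
integrating by parts gives
$\sum_i\|\nabla_iV\|_2^2\lesssim(Y_{n-1}Y_{n+1})^{1/2}$. By (\ref{dirac}),
\begin{equation}
\nabla_0V=\tau_i^1\nabla_iV+O(P_{n-2}).
\label{time}
\end{equation}
Here $\|P_{n-2}\|_2^2\lesssim Y_{n-1}$, by the induction hypothesis and
(\ref{Y1}). Since $Y_{n-1}\le(Y_{n-1}Y_{n+1})^{1/2}$, the second inequality
follows for $n$.

From (\ref{int}) and Young's inequality we obtain, for $m\ge1$ and
$\eta>0$,
\begin{equation}
Y_{m-1}\le\eta X_m+c_\eta X_0 .
\label{low}
\end{equation}

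{\it Step 6. Higher orders.} For $U=\nabla^m\psi$ take $w_p=1/N$. Then
(\ref{bal}), (\ref{dirac}) and (\ref{int}) give
\begin{equation}
\dot X_m\le\int\Bigl(\theta|U|^2
-\frac1NK_{ij}\langle\Gamma_iU,\Gamma_jU\rangle\Bigr)
+c\,\mathcal E+c\,Y_1^{1/2}Y_m,\qquad
\mathcal E=(Y_{m-1}Y_m)^{1/2}.
\label{high}
\end{equation}
In case (a) it follows that $\dot Y_m\lesssim Y_m$. All $Y_m$ are then
bounded, and so are all $|\nabla^mC|$, by (\ref{sob2}).

For case (b) let $m\ge2$. We claim that for any two indices $p\ne p'$
\begin{equation}
\int\langle U,\tau_i^p\tau_i^{p'}U\rangle=X_m+O(\mathcal E).
\label{pair}
\end{equation}
If the indices are of the same kind, $\tau_i^p\tau_i^{p'}$ is twice their
transposition minus the identity. Then (\ref{pair}) follows from the
approximate symmetry of $U$, as $\|P_{m-2}\|_2^2\lesssim Y_{m-1}$.

If they are of different kinds, the same symmetry lets us take them to be
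the two indices of the outer derivative in $U=\nabla V$. On this vector
index, $\tau_i^p\tau_i^{p'}$ equals $3$ along $v$ and $-1$ on spatial
vectors. The integrand is therefore
\[
|U|^2+2\Bigl(|\nabla_0V|^2-\sum_i|\nabla_iV|^2\Bigr).
\]
By (\ref{time}) with $n=m$, the integral of the bracket is
\[
\int\sum_{i\ne j}\langle\nabla_iV,\tau^1_i\tau^1_j\nabla_jV\rangle
+O(\mathcal E).
\]
Replace $\nabla_i$ by $D_i$ and integrate by parts. For $i\neq j$ the
matrix $\tau_i^1\tau_j^1$ is antisymmetric in $i,j$, so second derivatives
of $V$ enter only through their commutator. The integral is thus bounded
by $c\|V\|_2(\|U\|_2+\|P_{m-1}\|_2)\lesssim\mathcal E$. This proves
(\ref{pair}).

Summing over $p$ and $p'$, the $N$ diagonal terms contributing $3X_m$ each,
we find
\[
\sum_i\|\Gamma_iU\|_2^2=N(N+2)X_m+O(\mathcal E).
\]
Since $K\ge\kappa$, inequality (\ref{high}) becomes
\[
\dot X_m\le\bigl(3L-(2m+6)\kappa\bigr)X_m+c\,\mathcal E+c\,Y_1^{1/2}Y_m .
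\]
The damping grows with each derivative, as in the red-shift estimates of
\cite{DR}. For $m$ so large that $(2m+1)\kappa\ge3L$, inequality
(\ref{low}) gives
\[
\dot X_m\le\bigl(-4\kappa+c\,Y_1^{1/2}\bigr)X_m+cX_0 .
\]
By (\ref{Y1}) the time integral of $Y_1^{1/2}$ is bounded. Hence
$X_m\lesssim e^{-3\kappa t}$ for all large $m$. By (\ref{low}) the same
holds for every $Y_m$, and (\ref{sob2}) proves (b).

{\it Step 7. Continuation.} It remains to finish (a). The tensor $D^nE$ is
a polynomial in the $\nabla^mC$ with $m\le n$ and the $D^mK$ with $m<n$.
Differentiating the Riccati equation $n$ times gives
$\partial_t|D^nK|\le c|D^nK|+c$ once the lower derivatives of $K$ are
bounded. By induction all $D^nK$ are bounded. Since
$\partial_t\gamma_t=2\gamma_t(K\cdot,\cdot)$, the pair $(\gamma_t,K)$
converges smoothly to vacuum data as $t\to T'$.

Solve the Cauchy problem locally for these data, in Gaussian coordinates.
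The result joins smoothly to our solution, because the evolution equations
determine all time derivatives from the data. We obtain a globally
hyperbolic development of $\Sigma$ whose Gaussian region extends beyond
$T'$. It embeds in the maximal development $M$ \cite{CBG}, so $T'<T$.
$\star$

The constants in the Proposition are within a factor of four of the best
possible. For $t>0$ the Nariai solution has $K\ge0$, $\theta>0$ and
\[
|E|^2=4\cdot\frac{\Lambda^2}{6},\qquad
\frac{|\sigma|^2}{\theta^2}=4\cdot\frac16,\qquad
\mathcal R=4\cdot\frac\Lambda2 .
\]
It is not asymptotically de Sitter, because $C_{abcd}C^{abcd}$ is a
non-zero constant. Ambrozio's static theorem \cite{Amb} holds up to the
Nariai value of $|E|^2$. We do not know whether the Proposition does. In
particular, we have not proved that $\sup\epsilon_s<0$ suffices in (i).

\section{Conclusion}

The sign rule of \cite{G1} does not decide dynamical stability, but for
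$\Lambda>0$ the canonical superenergy density does give a criterion. The
bound (i) characterizes the spatially compact vacuum solutions which are
asymptotically de Sitter, and it implies their nonlinear stability. Like
Garecki's rule, it is a condition on the solution and not on the initial
data alone.

The Proposition also restricts how singularities can form. Suppose such a
solution has a Cauchy surface with $K\ge0$ and is future causally
geodesically incomplete. Then $\sup|E|\ge\Lambda/\sqrt6$ already in the
Gaussian region of that surface.

\section{Appendix}

{\it 1. Derivation of (\ref{eps}).} In an Einstein spacetime,
$R_{ab}=\pm\Lambda g_{ab}$ and
\begin{gather*}
J:=\sum_{i,k}(R_{0i0k})^2=|E|^2+\tfrac13\Lambda^2,\qquad
\sum_{i,j,k}(R_{0ijk})^2=2|B|^2,\\
R^{cde}{}_lR_{cdem}=\tfrac14I\,g_{lm},\qquad
I=R^{abcd}R_{abcd}=8\bigl(|E|^2-|B|^2\bigr)+\tfrac83\Lambda^2 .
\end{gather*}
The cyclic identity gives
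\[
R^{cde}{}_lR_{cedm}=\tfrac12R^{cde}{}_lR_{cdem},\qquad
\sum_{i,j,k}(R_{0(ij)k})^2=\tfrac32|B|^2 .
\]
Contract the bracket in (\ref{W}) with $v^av^bh^{lm}$, using
$h^{lm}g_{lm}=-2$. The first term gives
\[
4\sum_{l=0}^3R_0{}^{(cd)}{}_lR_{0(cd)l}
=4\bigl(J-\tfrac12J+\tfrac32|B|^2\bigr)=2J+6|B|^2 .
\]
The second term gives $\frac34I$. The three Ricci terms give
$-4\Lambda^2$, $-3\Lambda^2$ and $\Lambda^2$. The sum is
$8|E|^2-\frac{10}3\Lambda^2$, which yields (\ref{eps}).

For the Schwarzschild solution (\ref{eps}) gives $8\alpha r_s^2/(3r^6)$, in
agreement with \cite{G1}. For de Sitter spacetime the coefficient $-20/27$
agrees with Eqs.~(31) and (41) of \cite{G2}, and corrects the value
$-28/27$ listed in \cite{G1}.

{\it 2. Collapse near the Nariai solution.} Keep the Nariai metric
$\gamma_0$, whose spheres have radius $r=1/\sqrt3$, and take
$K=\mathrm{diag}(\eta/2,-\eta,-\eta)$ with $\eta>0$. This $K$ is parallel
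and $\theta^2=|K|^2$, so the constraints hold. The Kantowski--Sachs
development conserves
\[
2m=r(1+\dot r^2-r^2)=\frac{2+\eta^2}{3\sqrt3}>\max_{r>0}\,(r-r^3).
\]
Hence $\dot r$ stays negative and bounded away from zero. The radius
reaches zero in finite time, and $C_{abcd}C^{abcd}=48m^2/r^6$ diverges.

\end{document}
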